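\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Discrepancy Bounds for Kakutani Partitions Generated by Substitution Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smilansky proved that Kakutani sequences of partitions generated by irreducible multiscale substitution schemes are uniformly distributed. We show that their discrepancy is always $o((\log N)^{-1/2})$, where $N$ is the number of tiles. No Diophantine assumption is needed, and no better bound holds for all schemes. Furthermore, for incommensurable schemes we give a necessary and sufficient arithmetic condition for the discrepancy to decay at any prescribed regular rate. For Kakutani's original sequence, the discrepancy is $O(1/\log N)$ precisely when $\log\alpha/\log(1-\alpha)$ is rational or badly approximable.
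\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Kakutani splitting procedure}

Fix $\alpha\in(0,1)$. Begin with the unit interval, and at every step cut each of the longest intervals in the ratio $\alpha:(1-\alpha)$. The resulting partitions form the $\alpha$-Kakutani sequence, and Kakutani \cite{Ka} showed that their endpoints become uniformly distributed.

The speed of convergence depends on $\theta=\log\alpha/\log(1-\alpha)$. Write $N$ for the number of intervals. Drmota and Infusino \cite{DI} proved that the discrepancy decays like a power of $N$ if $\theta$ is rational, and that it is
\[
O\left(\left(\frac{\log\log N}{\log N}\right)^{1/4}\right)
\]
if $\theta$ is badly approximable. To our knowledge, every earlier bound for irrational $\theta$ requires a Diophantine hypothesis, and none was known to be sharp.

We prove that the discrepancy is $o((\log N)^{-1/2})$ for \emph{every} $\alpha$, and that its true order for badly approximable $\theta$ is $1/\log N$. Both facts are special cases of results on the multiscale substitution schemes of \cite{Sm}, which we now recall.

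\subsection{Tiles, partitions and multiscale substitution schemes}

A \emph{tile} is a bounded measurable subset of $\R^d$ of positive volume whose boundary has volume zero. A \emph{partition} of a tile expresses it as a finite union of tiles with disjoint interiors.

\begin{defn}
A \emph{multiscale substitution scheme} $\sigma$ consists of finitely many labeled \emph{prototiles} $T_j$, $j\in\mathcal V$, and the following data for each $j$:
\begin{enumerate}
\item a finite list $\omega_\sigma(T_j)$ of \emph{substitution tiles}, which are rescaled prototiles of volume less than $\vol T_j$;
\item a non-empty family of \emph{substitution rules}, which are partitions of $T_j$ into isometric copies of the substitution tiles, one for each entry of the list.
\end{enumerate}
A labeled similar copy of $T_j$ is said to be of \emph{type} $j$, and it is substituted by transporting a rule with the similarity. The scheme is \emph{irreducible} if repeated substitution of any prototile produces tiles of all types.
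\end{defn}

\begin{defn}
A \emph{Kakutani sequence of partitions} $\{\pi_m\}$ of $T_i$ starts with $\pi_0=\{T_i\}$. To pass from $\pi_{m-1}$ to $\pi_m$, every tile of maximal volume is substituted, each by an arbitrary rule. We write $N_m$ for the number of tiles in $\pi_m$. A \emph{marking} is a choice of a point $x_{m,T}\in T$ for every $m$ and every $T\in\pi_m$.
\end{defn}

\subsection{Uniform distribution and discrepancy}

\begin{defn}
The \emph{discrepancy} of a marked Kakutani sequence is
\[
D_m=\sup_U\left|\frac{\#\{T\in\pi_m: x_{m,T}\in U\}}{N_m}-\frac{\vol(U\cap T_i)}{\vol T_i}\right|,
\]
where $U$ ranges over the convex subsets of $\R^d$. If $U$ ranges only over axis-parallel boxes, we obtain the \emph{box discrepancy} $D_m^\square\le D_m$.
\end{defn}

The main theorem of \cite{Sm} states that Kakutani sequences generated by irreducible schemes are uniformly distributed, which amounts to $D_m^\square\to0$. It provides no rate. Our main result supplies one under the same hypothesis.

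\begin{thm}\label{thm:main}
Let $\sigma$ be an irreducible multiscale substitution scheme and let $\{\pi_m\}$ be a Kakutani sequence of partitions of $T_i$. Then
\[
D_m=o\left(\frac1{\sqrt{\log N_m}}\right),\quad m\to\infty,
\]
uniformly in the choice of substitution rules and of the marking.
\end{thm}

This is best possible, already for Kakutani's original construction.

\begin{thm}\label{thm:optimal}
Let $f:\N\to(0,\infty)$ tend to infinity. There exists $\alpha\in(0,1)$ such that every marking of the $\alpha$-Kakutani sequence satisfies
\[
\limsup_{m\to\infty}\,f(N_m)\sqrt{\log N_m}\,D_m=\infty.
\]
\end{thm}

\subsection{The rate for an individual scheme}

Let $\Lambda\subset\R$ be the group generated by the numbers $\log(\vol T_j/\vol T)$, where $j\in\mathcal V$ and $T$ is a tile of type $j$ obtained from $T_j$ by repeated substitution. It is free of finite rank $r\ge1$, see Section \ref{sec:graphs}. In the terminology of \cite{Sm}, the scheme is \emph{commensurable} if $r=1$ and \emph{incommensurable} if $r\ge2$.

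\begin{defn}
Let $r\ge2$ and fix a basis $\lambda_1,\ldots,\lambda_r>0$ of $\Lambda$. Put $\theta=(\lambda_1/\lambda_r,\ldots,\lambda_{r-1}/\lambda_r)$ and
\[
Q(R)=\min\{q\in\N:\|q\theta\|\le1/R\},\qquad R\ge1,
\]
where $\|\cdot\|$ is the distance to $\Z^{r-1}$ in the maximum norm.
\end{defn}

Since $\theta$ has irrational coordinates $Q(R)\to\infty$, and by Dirichlet's theorem
\begin{equation}\label{eq:Dirichlet}
Q(R)\le\lceil R\rceil^{r-1}.
\end{equation}
A \emph{gauge} is a non-decreasing function $\psi:[1,\infty)\to(0,\infty)$ with $\psi(2R)\le K\psi(R)$ for some constant $K$.

\begin{thm}\label{thm:rate}
Let $\{\pi_m\}$ be a marked Kakutani sequence generated by an irreducible scheme $\sigma$, and put $R_m=\sqrt{\log N_m}$. If $\sigma$ is commensurable, then $D_m=O(N_m^{-c})$ for some $c>0$. If $\sigma$ is incommensurable, then for every gauge $\psi$ the following are equivalent:
\begin{enumerate}
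\item $\inf_{R\ge1}Q(R)/\psi(R)>0$.
\item $D_m=O\big(1/(R_m\psi(R_m))\big)$.
\item $D_m^\square=O\big(1/(R_m\psi(R_m))\big)$.
\end{enumerate}
\end{thm}

Thus in the incommensurable case the rate depends only on $\Lambda$, and not on the shapes of the tiles, the rules or the marking. Let $\nu\in[\frac1{r-1},\infty]$ be the supremum of all $b$ for which $\|q\theta\|\le q^{-b}$ has infinitely many solutions $q\in\N$. Recall that $\theta$ is \emph{badly approximable} if $\inf_q q^{1/(r-1)}\|q\theta\|>0$.

\begin{cor}\label{cor:exponent}
For a marked Kakutani sequence generated by an irreducible incommensurable scheme, the following hold, both for $D_m$ and for $D_m^\square$.
\begin{enumerate}
\item $\displaystyle\limsup_{m\to\infty}\frac{\log D_m}{\log\log N_m}=-\frac12\Big(1+\frac1\nu\Big)$.
\item $\displaystyle\limsup_{m\to\infty}\,(\log N_m)^{r/2}D_m$ is positive, and it is finite if and only if $\theta$ is badly approximable.
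\end{enumerate}
\end{cor}

\subsection{Additional background and related topics}

The problem of estimating the discrepancy of Kakutani sequences was posed by Vol\v{c}i\v{c} \cite{Vo}, and a commensurable family was treated by Carbone \cite{Ca}. The closest results to ours are those of Drmota and Infusino \cite{DI} and of Pollicott and Sewell \cite{PS}, both for a single interval as prototile. In addition to the bounds quoted above, \cite{DI} gives a negative power of $\log N$ for algebraic $\alpha$. In \cite{PS} a negative power of $\log N$ is obtained under a Diophantine condition, for rules that may have countably many intervals. We consider only finite rules. The commensurable part of Theorem \ref{thm:rate} is a routine extension of the rational case of \cite{DI}, included for completeness.

These works, like \cite{Sm}, deduce uniform distribution from an asymptotic formula for the number of tiles. The error in that formula is never small by a power of $N$ in the incommensurable case, as shown by Smilansky and Solomon \cite{SS}. The dependence of such renewal error terms on Diophantine properties is well studied \cite{Bo,FRV}, and a parallel for random walks on the circle is due to Su \cite{Su}. Our starting point is that the discrepancy involves only differences of counting functions along special shifts. These differences are smaller than the error term itself by a factor of $(\log N)^{-1/2}$, see Lemma \ref{lem:exchange}.

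The graph we use is taken from \cite{Sm}, and renewal equations of the same kind appear in \cite{AH,PS}. The symmetry argument in Lemma \ref{lem:exchange} is a quantitative form of the classical proof of the Choquet--Deny theorem by exchangeability. We do not use the main theorem of \cite{Sm}, so we also obtain a new proof of it.

\section{Examples}

\begin{example}[$\alpha$-Kakutani]
Here $\Lambda$ is generated by $\log\alpha$ and $\log(1-\alpha)$. If $\theta=\log\alpha/\log(1-\alpha)$ is irrational then $r=2$, and $\nu+1$ is the irrationality exponent $\mu$ of $\theta$. Hence
\[
\limsup_{m\to\infty}\frac{\log D_m}{\log\log N_m}=-\frac{\mu}{2(\mu-1)}.
\]
The map $\alpha\mapsto\theta$ is a diffeomorphism of $(0,1)$ onto $(0,\infty)$, so every value in $[-1,-\frac12]$ occurs. The discrepancy is never $o(1/\log N_m)$ for irrational $\theta$, and it is then $O(1/\log N_m)$ exactly when $\theta$ has bounded partial quotients.

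For $b>0$, the bound $Q(R)\ge cR/(\log2R)^b$ for some $c>0$ is equivalent to $\inf_q q(\log2q)^b\|q\theta\|>0$. By Khintchine's theorem and Theorem \ref{thm:rate}, for almost every $\alpha$,
\[
D_m=O\left(\frac{(\log\log N_m)^b}{\log N_m}\right)\quad\text{if and only if}\quad b>1.
\]
\end{example}

\begin{example}[Generalized pinwheel]
Sadun's scheme \cite{Sa} divides a right triangle with angle $\vartheta$ into one similar triangle of relative area $\sin^2\vartheta$ and four of relative area $\frac14\cos^2\vartheta$. With $\theta=\log\sin\vartheta/\log(\frac12\cos\vartheta)$, the discrepancy is given in terms of $\theta$ exactly as in the previous example.
\end{example}

\begin{example}[Higher rank]
Divide the unit interval into $r\ge2$ intervals of lengths $\exp(-s2^{k/r})$, $k=1,\ldots,r$, with $s$ chosen so that the lengths add up to $1$. Then $1$ and the coordinates of $\theta$ form a basis of a real number field, so $\theta$ is badly approximable \cite[Chapter V]{Cas}. The discrepancy is $O((\log N_m)^{-r/2})$ but not $o((\log N_m)^{-r/2})$.
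\end{example}

\section{Graphs associated with multiscale substitution schemes}\label{sec:graphs}

From now on we fix an irreducible scheme $\sigma$ and a marked Kakutani sequence of $T_i$, rescaled so that $\vol T_i=1$. The letters $c,C$ denote positive constants that may change from line to line. Unless indicated otherwise they depend only on $\sigma$, on $i$ and on the basis of $\Lambda$.

\subsection{Paths and tiles}

The graph $G_\sigma$ has vertex set $\mathcal V$, and one edge $a:j\to j'$ for every entry $T$ of type $j'$ in $\omega_\sigma(T_j)$. Put
\[
p_a=\frac{\vol T}{\vol T_j}\in(0,1),\qquad \ell(a)=\log\frac1{p_a},\qquad L=\max_a\ell(a).
\]
The graph is strongly connected, and the $p_a$ add up to $1$ over the edges leaving any vertex. In particular every vertex has at least two outgoing edges. A path $\gamma$, possibly empty, has length $\ell(\gamma)$ and consists of $|\gamma|\le C\ell(\gamma)$ edges.

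The group $\Lambda$ is generated by the lengths of closed paths. It lies in the group generated by the finitely many $\ell(a)$, so it is free of finite rank. By strong connectivity, every element of $\Lambda$ is the difference of the lengths of two closed paths at $i$. For each vertex $j$ we fix a path from $j$ to $i$ and denote its length by $b_j$, with $b_i=0$.

The tiles that occur in $\{\pi_m\}$ are indexed by the paths $\gamma$ from $i$, in such a way that the tiles $T_{\gamma a}$ partition $T_\gamma$. Prototiles have non-empty interior, so
\begin{equation}\label{eq:tiles}
\vol T_\gamma=e^{-\ell(\gamma)},\qquad \diam T_\gamma\le Ce^{-\ell(\gamma)/d},\qquad T_\gamma\text{ contains a ball of radius }ce^{-\ell(\gamma)/d}.
\end{equation}

\subsection{Counting functions}

Let $\Pi_j(t)$ be the set of paths from $j$ of length at least $t$, all of whose proper initial segments have length less than $t$. For $t\le0$ it contains only the empty path. If $0=t_0<t_1<\cdots$ are the lengths of paths from $i$, then
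\[
\pi_m=\{T_\gamma:\gamma\in\Pi_i(t)\}\qquad\text{for }t_{m-1}<t\le t_m.
\]
Define $F_j(t)=e^{-t}|\Pi_j(t)|$ for $t\ge-L$, and $F_j(t)=e^L$ for $t<-L$.

\begin{lem}\label{lem:F}
The following hold.
\begin{enumerate}
\item $1\le F_j\le e^L$. In particular $t_m\le\log N_m\le t_m+L$.
\item $F_j(t+s)\ge F_j(t)-e^Ls$ for all $t\in\R$ and $s\ge0$.
\item $F_j(t)=\sum_{a:j\to j'}p_aF_{j'}(t-\ell(a))$ for all $t>0$.
\item If $t\ge0$ and $s\ge t$, then $F_j(s)$ is a convex combination of values $F_{j'}(s')$ with $s'\in[t,t+L]$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t>0$ the paths in $\Pi_j(t)$ have lengths in $[t,t+L]$, and the numbers $e^{-\ell(\gamma)}$ add up to $1$. This gives (1), the case $t\le0$ being clear. Since $e^tF_j(t)$ is non-decreasing, (2) follows from (1). Sorting paths by their first edge gives (3). For (4), apply (3) repeatedly to every term whose argument exceeds $t+L$.
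\end{proof}

For an edge $a:j\to j'$ and $s>0$ put $\Delta_a(s)=F_{j'}(s-\ell(a))-F_j(s)$. We study the two bounded non-increasing functions
\begin{align*}
\Delta(t)&=\sup\{|\Delta_a(s)|: a\text{ an edge},\ s\ge t,\ s>0\},\\
\Omega(t)&=\sup\{|F_j(s)-F_{j'}(s')|: j,j'\in\mathcal V,\ s,s'\ge t\}.
\end{align*}
If $\gamma$ is a path from $j$ to $j'$ and $s-\ell(\gamma)\ge t>0$, then summing along its edges gives
\begin{equation}\label{eq:telescope}
|F_{j'}(s-\ell(\gamma))-F_j(s)|\le|\gamma|\,\Delta(t).
\end{equation}

\section{Reduction to counting}

In this section we show that the discrepancy and $\Delta$ decay at the same rate.

\subsection{An expansion of the error}

For a bounded measurable function $f$ on $\R^d$, let $f_\gamma$ be its mean over $T_\gamma$. For $t>0$ and integers $k\ge0$ put
\[
\mathcal E_t(f)=e^{-t}\sum_{\gamma\in\Pi_i(t)}(f_\gamma-f_\emptyset),\qquad
V_k(f)=\sum_{k\le\ell(\gamma)<k+1}e^{-\ell(\gamma)}\sum_ap_a|f_{\gamma a}-f_\gamma|.
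\]
Here $\gamma$ runs over paths from $i$, and $a$ over the edges leaving the terminal vertex of $\gamma$. Edge lengths are bounded below, so the tiles with $k\le\ell(\gamma)<k+1$ cover almost every point at most $C$ times. By \eqref{eq:tiles},
\begin{equation}\label{eq:V}
V_k(f)\le C\|f\|_{L^1},\qquad V_k(f)\le Ce^{-k/d}\operatorname{Lip}(f).
\end{equation}

\begin{lem}\label{lem:expansion}
For $t>0$,
\begin{equation}\label{eq:expansion}
\mathcal E_t(f)=\sum_{\ell(\gamma)<t}e^{-\ell(\gamma)}\sum_ap_a(f_{\gamma a}-f_\gamma)\,\Delta_a(t-\ell(\gamma)).
\end{equation}
In particular $|\mathcal E_t(f)|\le\sum_{k\ge0}V_k(f)\Delta(t-k-1)$.
\end{lem}

\begin{proof}
Write each term of $\mathcal E_t(f)$ as a sum of increments $f_{\gamma a}-f_\gamma$ along its path. If $\ell(\gamma)<t$ and $a:j\to j'$, then the number of members of $\Pi_i(t)$ that begin with $\gamma a$ is
\[
e^{t-\ell(\gamma)}p_aF_{j'}(t-\ell(\gamma)-\ell(a)).
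\]
Since $\sum_ap_a(f_{\gamma a}-f_\gamma)=0$, we may subtract $F_j(t-\ell(\gamma))$ from the last factor. This gives \eqref{eq:expansion}.
\end{proof}

\begin{lem}\label{lem:upper}
For $m\ge1$ we have $D_m\le C\Delta(t_m/2)+Ce^{-ct_m}$.
\end{lem}

\begin{proof}
Let $t=t_m$ and $f=\one_U$, where $U$ is convex. We may assume that $U$ lies in a fixed ball containing $T_i$. Then the $\rho$-neighborhood of $\partial U$ has volume at most $C\rho$ for bounded $\rho$. A tile on which $f$ is not constant lies within its own diameter of $\partial U$. Hence $V_k(f)\le Ce^{-k/d}$, and Lemma \ref{lem:expansion} gives
\[
|\mathcal E_t(f)|\le C\Delta(t/2)+Ce^{-t/(2d)}.
\]
The tiles of $\pi_m$ have volume at least $e^{-t-L}$, so $f$ is non-constant on at most $Ce^{t-t/d}$ of them. On every other tile, the value of $f$ at the marked point equals its mean. As $N_m\ge e^t$, the lemma follows.
\end{proof}

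\subsection{From discrepancy back to counting}

Tiles need not resemble boxes, so we first control their boundaries.

\begin{lem}\label{lem:boundary}
There is $\kappa>0$ such that for every path $\beta$ from $i$ and all $0<\rho\le1$,
\[
\vol\{x\in T_\beta:\dist(x,\R^d\setminus T_\beta)\le\rho\}\le C_\beta\,\rho^\kappa.
\]
\end{lem}

\begin{proof}
By \eqref{eq:tiles} there is $n_0$ with the following property. Among the tiles obtained from any $T_\gamma$ by $n_0$ generations of substitution, one lies at distance at least $ce^{-\ell(\gamma)/d}$ from the complement of $T_\gamma$. Indeed, take one that contains the center of the ball in \eqref{eq:tiles}. It occupies a proportion at least $e^{-n_0L}$ of $T_\gamma$.

Remove such a tile from $T_\beta$, do the same inside each of the remaining tiles of that generation, and continue. After $k$ rounds the remaining volume is at most $(1-e^{-n_0L})^k$. All removed points are at distance at least $ce^{-(\ell(\beta)+kn_0L)/d}$ from the complement of $T_\beta$. For small $\rho$, choose the largest $k$ for which this distance exceeds $\rho$.
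\end{proof}

\begin{lem}\label{lem:converse}
Let $\phi:\R\to(0,\infty)$ be non-increasing and constant on $(-\infty,1]$, with $\phi(t/2)\le K\phi(t)$ for all $t$. If $D_m^\square=O(\phi(t_m))$, then $\Delta(t)=O(\phi(t))$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\phi$ and on the constant in the hypothesis. The assumptions on $\phi$ imply that $e^{-t/d}\le C\phi(t)$ for $t>0$, and that
\begin{equation}\label{eq:phi}
\phi(t-k)\le C(1+k)^C\phi(t)\qquad(t\in\R,\ k\ge0).
\end{equation}

Let $f$ be smooth and compactly supported. Then $f(x)=\int\one_{\{y\le x\}}\partial_1\cdots\partial_df(y)\,dy$, with the inequality taken in each coordinate. So the average of $f$ over the marked points of $\pi_m$ differs from $f_\emptyset$ by at most $C_fD_m^\square$. Replacing each value of $f$ by the mean over its tile costs $C_fe^{-t_m/d}$. Therefore
\begin{equation}\label{eq:smooth}
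|\mathcal E_t(f)|\le C_f\,\phi(t)\qquad(t>0).
\end{equation}

Given an edge $a:j\to j'$, fix a path $\beta$ from $i$ to $j$ and put $u=p_a^{-1}\one_{T_{\beta a}}-\one_{T_\beta}$. For this function only $\gamma=\beta$ contributes to \eqref{eq:expansion}. By Lemma \ref{lem:F}(3), $\sum_{a'}p_{a'}\Delta_{a'}=0$, where $a'$ runs over the edges leaving $j$. Hence
\begin{equation}\label{eq:Haar}
\mathcal E_{t+\ell(\beta)}(u)=e^{-\ell(\beta)}\Delta_a(t)\qquad(t>0).
\end{equation}
Let $f=u*\zeta_\rho$, where $\zeta_\rho$ is a standard mollifier supported in the ball of radius $\rho\le1$. Then $\operatorname{Lip}(f)\le C/\rho$. For any tile $T$ we have
\[
\|\one_T-\one_T*\zeta_\rho\|_{L^1}=2\int_T(1-\one_T*\zeta_\rho),
\]
so Lemma \ref{lem:boundary} gives $\|u-f\|_{L^1}\le C\rho^\kappa$. Also $V_k(u)=0$ for $k>\ell(\beta)$. By \eqref{eq:V}, and by taking a weighted geometric mean,
\[
V_k(u-f)\le C\min\{\rho^\kappa,\ \rho^{-1}e^{-k/d}\}\le C\rho^{\kappa/2}e^{-ck}.
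\]
In \eqref{eq:Haar} write $u=f+(u-f)$. Apply \eqref{eq:smooth} to the first summand and Lemma \ref{lem:expansion} to the second. Since $\phi$ and $\Delta$ are non-increasing, we obtain
\[
\Delta(t)\le C_\rho\,\phi(t)+C\rho^{\kappa/2}\sum_{k\ge0}e^{-ck}\Delta(t-k-1)
\]
for $t>0$, and after enlarging $C_\rho$ for all $t$. Here $C$ and $c$ do not depend on $\rho$. The quantity $B(s)=\sup_{t\le s}\Delta(t)/\phi(t)$ is finite, and \eqref{eq:phi} gives $B(s)\le C_\rho+C\rho^{\kappa/2}B(s)$. Choosing $\rho$ small shows that $B$ is bounded.
\end{proof}

\section{Random walks and exchange of excursions}\label{sec:exchange}

Consider the random walk on $G_\sigma$ that starts at a vertex $j$ and leaves each vertex along the edge $a$ with probability $p_a$. It begins with a given path $\gamma$ with probability $e^{-\ell(\gamma)}$. Its successive returns to $j$ cut it into independent, identically distributed closed paths, called \emph{excursions}. Let $X_1,X_2,\ldots$ be their lengths and put $S_n=X_1+\cdots+X_n$. The graph is finite and strongly connected, so
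\begin{equation}\label{eq:tail}
X_1\ge c,\qquad \E e^{cX_1}\le C.
\end{equation}
The next lemma is the key to Theorem \ref{thm:main}.

\begin{lem}\label{lem:exchange}
For $t\ge1$ we have $\Delta(t)\le Ct^{-1/2}\,\Omega(t/2)+Ce^{-ct}$.
\end{lem}

\begin{proof}
The right-hand side is non-increasing, so it suffices to bound $|\Delta_a(t)|$ for an edge $a:j\to j'$ and large $t$. Start the walk at $j$. By \eqref{eq:tail} and Markov's inequality there is $b>0$ such that $n=\lfloor bt\rfloor$ satisfies
\begin{equation}\label{eq:LD}
\PP(S_n\ge t/2)\le e^{-ct}.
\end{equation}
Let $j_l$ be the position of the walk after $l$ steps and let $Z_l$ be the length traveled. Let $M_l$ be the process $F_{j_l}(t-Z_l)$, stopped when $Z_l\ge t$ for the first time. By Lemma \ref{lem:F} it is a bounded martingale. Let $\tau$ be the step at which the $n$th excursion ends. Then $M_\tau=F_j(t-S_n)$ on the event $S_n<t$.

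Let $I_k$ be the indicator of the event that the $k$th excursion begins with $a$. The $I_k$ are independent with mean $p_a$. By optional stopping,
\[
\E M_\tau=F_j(t),\qquad \E[I_1M_\tau]=\E[I_1M_1]=p_aF_{j'}(t-\ell(a)).
\]
Using \eqref{eq:LD} and $\E[I_1-p_a]=0$, we get
\[
p_a\Delta_a(t)=\E[(I_1-p_a)M_\tau]=\E\big[(I_1-p_a)\big(F_j(t-S_n)-F_j(t)\big)\big]+O(e^{-ct}).
\]
Permuting the first $n$ excursions preserves their joint law and does not change $S_n$. We may therefore replace $I_1$ by the average $\bar I=\frac1n(I_1+\cdots+I_n)$. Now $\E|\bar I-p_a|\le n^{-1/2}$, and $|F_j(t-S_n)-F_j(t)|\le\Omega(t/2)$ outside the event in \eqref{eq:LD}. The lemma follows.
\end{proof}

Since $\Omega$ is bounded, Lemmas \ref{lem:upper} and \ref{lem:exchange} already give $D_m=O((\log N_m)^{-1/2})$ for every irreducible scheme.

\section{Kakutani sequences generated by commensurable schemes}

\begin{lem}\label{lem:commensurable}
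If $\Lambda=\lambda\Z$ with $\lambda>0$, then $\Delta(t)\le Ce^{-ct}$.
\end{lem}

\begin{proof}
Sort the pairs $(j,s)\in\mathcal V\times\R$ into classes according to $s-b_j$ modulo $\lambda$. For an edge $a:j\to j'$ we have $\ell(a)+b_{j'}-b_j\in\Lambda$, so $(j,s)$ and $(j',s-\ell(a))$ are in the same class. Thus parts (3) and (4) of Lemma \ref{lem:F} involve only one class at a time. For a class $\mathcal K$, define $\Omega_{\mathcal K}$ in the same way as $\Omega$, using only pairs in $\mathcal K$.

Let $t>0$ and choose $u\in[t,t+\lambda)$ with $(i,u)\in\mathcal K$. The lengths of closed paths at $i$ form a semigroup that generates $\lambda\Z$, so they include all large multiples of $\lambda$. Hence there is a constant $B$, independent of $t$ and $\mathcal K$, such that for every $(j,s)\in\mathcal K$ with $s\in[t+B,t+B+L]$ there is a path from $j$ to $i$ of length $s-u$.

Apply Lemma \ref{lem:F}(3) along this path. This expresses $F_j(s)$ as a convex combination of values at pairs in $\mathcal K$ with second coordinate at least $t-L$, in which $F_i(u)$ has weight at least $e^{-B-L}$. Together with Lemma \ref{lem:F}(4) this gives
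\[
\Omega_{\mathcal K}(t+B)\le(1-e^{-B-L})\,\Omega_{\mathcal K}(t-L).
\]
So $\Omega_{\mathcal K}$ decays exponentially, uniformly in $\mathcal K$. Finally $|\Delta_a(t)|\le\Omega_{\mathcal K}(t-L)$, where $\mathcal K$ is the class of $(j,t)$ and $j$ is the initial vertex of $a$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rate} for commensurable schemes]
Lemmas \ref{lem:upper} and \ref{lem:commensurable} give $D_m\le Ce^{-ct_m}\le CN_m^{-c}$.
\end{proof}

\section{Kakutani sequences generated by incommensurable schemes}

Throughout this section $r\ge2$.

\subsection{Upper bounds}

We use the classical transference principle in the following form.

\begin{thm*}[{Banaszczyk \cite{Ba}}]
Let $\mathcal L$ be a lattice in $\R^r$. If all non-zero vectors of the dual lattice have Euclidean norm at least $1$, then every point of $\R^r$ is within distance $r/2$ of $\mathcal L$.
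\end{thm*}

\begin{lem}\label{lem:dense}
Let $R\ge1$ and $|y|\le L+\max_jb_j$. There are integers $n_1,\ldots,n_r$ with $|n_k|\le CR$ and
\[
0\le y-\sum_{k=1}^rn_k\lambda_k\le\frac C{Q(R)}.
\]
\end{lem}

\begin{proof}
Write $Q=Q(R)$ and let $\mathcal L$ be the lattice of all vectors
\[
\Big(\frac{n_1}R,\ldots,\frac{n_{r-1}}R,\ Q\Big(n_r+\sum_{k<r}n_k\theta_k\Big)\Big),\qquad n_k\in\Z.
\]
Its dual consists of the vectors $(R(z-q\theta),q/Q)$ with $z\in\Z^{r-1}$ and $q\in\Z$. Every non-zero such vector has norm at least $1$. This is clear if $q=0$ or $|q|\ge Q$, and otherwise it follows from the definition of $Q$. Take a point of $\mathcal L$ within $r/2$ of $(0,\ldots,0,Qy/\lambda_r-r/2)$. Then $|n_k|\le rR/2$ for $k<r$, and $0\le y-\sum n_k\lambda_k\le r\lambda_r/Q$. These bounds imply $|n_r|\le CR$.
\end{proof}

\begin{lem}\label{lem:oscillation}
There is a constant $C_0$ such that for $R\ge1$ and $t\ge C_0R$,
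\[
\Omega(t)\le CR\,\Delta(t/2)+\frac C{Q(R)}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:F}(4) and symmetry, it suffices to bound $F_j(s)-F_{j'}(s')$ from above for $s,s'\in[t,t+L]$. All arguments below are within $CR$ of $t$, so they exceed $t/2$ if $C_0$ is large.

Put $u=s-b_j$ and $u'=s'-b_{j'}$. By \eqref{eq:telescope}, replacing $F_j(s)$ and $F_{j'}(s')$ by $F_i(u)$ and $F_i(u')$ costs at most $C\Delta(t/2)$. Let $x=\sum n_k\lambda_k$ be given by Lemma \ref{lem:dense} for $y=u'-u$. Each $\lambda_k$ is the difference of the lengths of two fixed closed paths at $i$. So at most $CR$ applications of \eqref{eq:telescope} give
\[
|F_i(u)-F_i(u+x)|\le CR\,\Delta(t/2).
\]
Finally $F_i(u+x)-F_i(u')\le C/Q(R)$ by Lemma \ref{lem:F}(2).
\end{proof}

\begin{lem}\label{lem:Omega}
We have $\Omega(t)\to0$ as $t\to\infty$. If $\psi$ is a gauge with $\inf Q/\psi>0$, then $\Omega(t)=O(1/\psi(\sqrt t))$.
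\end{lem}

\begin{proof}
Let $0<\varepsilon\le1$. Apply Lemma \ref{lem:oscillation} with $R=\varepsilon\sqrt t$, and then Lemma \ref{lem:exchange}. For $t$ large in terms of $\varepsilon$ we get
\begin{equation}\label{eq:bootstrap}
\Omega(t)\le C_1\varepsilon\,\Omega(t/4)+\frac C{Q(\varepsilon\sqrt t)}+Ce^{-ct},
\end{equation}
with constants independent of $\varepsilon$. The limit of $\Omega$ exists by monotonicity. Taking $C_1\varepsilon\le\frac12$ shows that it is zero.

For the second claim take $C_1K\varepsilon\le\frac12$, where $\psi(2R)\le K\psi(R)$, and multiply \eqref{eq:bootstrap} by $\psi(\sqrt t)$. A gauge grows at most polynomially, and $\psi(\sqrt t)=O(\psi(\varepsilon\sqrt t))=O(Q(\varepsilon\sqrt t))$. Thus for large $t$
\[
\Omega(t)\psi(\sqrt t)\le\tfrac12\,\Omega(t/4)\psi(\sqrt{t/4})+O(1),
\]
and iteration shows that the left-hand side is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for incommensurable schemes]
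By Lemmas \ref{lem:exchange} and \ref{lem:Omega} we have $\Delta(t)=o(t^{-1/2})$. Lemma \ref{lem:upper} now gives $D_m=o(t_m^{-1/2})$, and $t_m=\log N_m+O(1)$. None of these bounds depends on the rules or on the marking.
\end{proof}

\subsection{Lower bounds}

A good rational approximation to $\theta$ forces the lengths of closed paths to cluster near an arithmetic progression. The position of a path within its cluster is correlated with its first excursion, and we detect this correlation with a sawtooth function.

\begin{lem}\label{lem:lower}
There are constants $c>0$ and $A\ge1$ such that for all large $t$
\[
\Delta(t)\ge\frac c{\sqrt t\;Q(A\sqrt t)}.
\]
\end{lem}

\begin{proof}
We choose $A$ at the end. The constants $c,C$ do not depend on $A$, and $t$ is assumed large in terms of $A$. Put $R=A\sqrt t$ and $q=Q(R)$. By \eqref{eq:Dirichlet}, $q$ grows at most polynomially in $t$. We use the excursions of Section \ref{sec:exchange} at the vertex $i$, whose lengths $X_k$ belong to $\Lambda$.

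\smallskip
\emph{Step 1. A centered random walk.}
For a homomorphism $\eta:\Lambda\to\R$ write $|\eta|=\max_k|\eta(\lambda_k)|$. Then
\begin{equation}\label{eq:hom}
|\eta(X_1)|\le C|\eta|X_1,\qquad \E\,\eta(X_1)^2\ge c|\eta|^2.
\end{equation}
The first bound holds because an excursion decomposes into at most $CX_1$ simple cycles, and $G_\sigma$ has finitely many simple cycles. The second holds because $\Lambda$ is generated by the lengths of finitely many excursions, each of positive probability.

Let $z:\Lambda\to\Z$ be the homomorphism that sends each $\lambda_k$ to the integer nearest to $q\lambda_k/\lambda_r$. Then $\eta_0(x)=qx/\lambda_r-z(x)$ satisfies $|\eta_0|\le1/R$. Put
\[
\xi=\frac{\E\,z(X_1)}{\E X_1},\qquad \eta(x)=\xi x-z(x),\qquad \delta=|\eta|.
\]
Then $\E\,\eta(X_1)=0$, and by \eqref{eq:hom} we have $|\xi-q/\lambda_r|=|\E\,\eta_0(X_1)|/\E X_1\le C/R$. Hence
\begin{equation}\label{eq:delta}
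0<\xi\le Cq,\qquad 0<\delta\le\frac C{A\sqrt t}.
\end{equation}
Here $\delta\ne0$, since otherwise $\xi\Lambda\subset\Z$, which is impossible for $r\ge2$.

Let $Y_n=\eta(X_1)+\cdots+\eta(X_n)$, so that $\xi S_n\equiv Y_n$ modulo $1$. By \eqref{eq:tail} and \eqref{eq:hom}, $\E Y_n^4\le Cn^2\delta^4$ and
\begin{equation}\label{eq:moments}
cn\delta^2\le\E Y_n^2\le Cn\delta^2,\qquad \E|Y_n|\ge\frac{(\E Y_n^2)^{3/2}}{(\E Y_n^4)^{1/2}}\ge c\delta\sqrt n,
\end{equation}
where we used H\"older's inequality.

\smallskip
\emph{Step 2. A test function.}
Let $H$ be a smooth, odd, non-decreasing function with $H(y+1)=H(y)+1$ and $H=\frac12$ on $[\delta,1-\delta]$. Then
\begin{equation}\label{eq:H}
yH(y)\ge\tfrac12(|y|-\delta)\qquad(y\in\R).
\end{equation}
The sawtooth $h(y)=H(y)-y$ has period $1$ and satisfies $|h|\le1$ and $\int_0^1|h'|\le2$. Fix a smooth function $0\le\chi\le1$ supported in $[2,5]$ and equal to $1$ on $[3,4]$. Define
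\[
g(s)=\chi(s/t)\,h(\xi s),\qquad J=\E\Big[\eta(X_1)\int(g-g')(s)\,F_i(s-X_1)\,ds\Big].
\]
By \eqref{eq:delta}, $\int(|g|+|g'|)\le Cqt$. Since $\eta(X_1)$ is centered, we may replace $F_i(s-X_1)$ by $F_i(s-X_1)-F_i(s)$ in $J$. For $s\ge2t$ and $X_1\le t$, this difference is at most $CX_1\Delta(t)$ in absolute value by \eqref{eq:telescope}. Using \eqref{eq:tail} on the event $X_1>t$, we obtain
\begin{equation}\label{eq:Jupper}
|J|\le C\delta qt\,\big(\Delta(t)+e^{-ct}\big).
\end{equation}

\smallskip
\emph{Step 3. Expansion in paths.}
For a path $\gamma$ from $i$, let $\deg\gamma\ge2$ be the number of edges leaving its terminal vertex, and put $w_\gamma=e^{-\ell(\gamma)}(\deg\gamma-1)$. We have $|\Pi_i(s)|=1+\sum_{\ell(\gamma)<s}(\deg\gamma-1)$ and $(g-g')e^{-s}=-(ge^{-s})'$. For $0\le x\le t$ the function $g(\cdot+x)$ is supported in $(0,\infty)$, so integration by parts gives
\[
\int(g-g')(s)\,F_i(s-x)\,ds=\sum_\gamma w_\gamma\,g(x+\ell(\gamma)).
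\]
For $x>t$ both sides are $O(qt)$, because $\sum_{\ell(\gamma)\le5t}w_\gamma\le Ct$.

Every path from $i$ is uniquely a concatenation of $n-1\ge0$ excursions followed by a possibly empty path $\beta$ that does not return to $i$. The weights of these paths $\beta$ satisfy $\sum_\beta w_\beta\le C$, because the expected return time to $i$ is finite. Also $w_\emptyset\ge1$. Therefore
\begin{align}
J&=\sum_\beta w_\beta\sum_{n\ge1}\E\big[\eta(X_1)\,g(S_n+\ell(\beta))\big]+O(\delta qte^{-ct})\notag\\
&=\sum_\beta w_\beta\sum_{1\le n\le Ct}\frac1n\,\E\big[Y_n\,g(S_n+\ell(\beta))\big]+O(\delta qte^{-ct}).\label{eq:Jsum}
\end{align}
In the second line we permuted the excursions, and used that $S_n>5t$ for $n>Ct$.

\smallskip
\emph{Step 4. Positivity.}
Fix $\beta$, and put $y=\xi\ell(\beta)$ and $\chi_n=\chi((S_n+\ell(\beta))/t)$. Since $h$ is periodic, $g(S_n+\ell(\beta))=\chi_nh(y+Y_n)$, and so
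\begin{equation}\label{eq:three}
Y_n\,g(S_n+\ell(\beta))=\chi_nY_n\big(H(y+Y_n)-H(y)\big)+h(y)\chi_nY_n-\chi_nY_n^2.
\end{equation}
The variable $Y_n$ is centered, and $\chi_n$ is a function of $S_n$ with Lipschitz constant $C/t$. Hence
\[
|\E[\chi_nY_n]|\le\frac Ct(\operatorname{Var}S_n)^{1/2}(\E Y_n^2)^{1/2}\le\frac{C\delta n}t.
\]
Together with \eqref{eq:moments}, this shows that the last two terms of \eqref{eq:three} contribute $O(\delta+t\delta^2)$ to \eqref{eq:Jsum}.

The first term of \eqref{eq:three} is always non-negative, because $H$ is non-decreasing. We keep it only for the empty path $\beta$, where $y=H(y)=0$, and only for those $n$ with $|n\,\E X_1-\frac72t|\le\frac14t$. For such $n$, Chebyshev's inequality gives $\PP(\chi_n\ne1)\le C/t$. By \eqref{eq:H}, \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\[
\E[\chi_nY_nH(Y_n)]\ge\tfrac12\Big(\E|Y_n|-(\E Y_n^2)^{1/2}\,\PP(\chi_n\ne1)^{1/2}-\delta\Big)\ge c\delta\sqrt t-C\delta.
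\]
The sum of $1/n$ over these $n$ lies between two positive constants. Using \eqref{eq:delta} to bound $t\delta^2$, we conclude that
\[
J\ge\delta\Big(c\sqrt t-\frac{C\sqrt t}A-C-Cqte^{-ct}\Big).
\]
Now fix $A$ large. Then $J\ge c\delta\sqrt t$ for large $t$. Comparing with \eqref{eq:Jupper} and dividing by $\delta>0$ gives $qt\,\Delta(t)\ge c\sqrt t$, as required.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem \ref{thm:rate} for incommensurable schemes]
Put $\phi(t)=1/(\sqrt t\,\psi(\sqrt t))$ for $t\ge1$ and $\phi(t)=\phi(1)$ for $t<1$. This function satisfies the assumptions of Lemma \ref{lem:converse}. By Lemma \ref{lem:F}(1), $\phi(t_m)$ is comparable to $1/(R_m\psi(R_m))$ for large $m$.

Assume (1). Lemmas \ref{lem:Omega} and \ref{lem:exchange} give $\Delta(t)=O(\phi(t))$, and (2) follows from Lemma \ref{lem:upper}. Clearly (2) implies (3).

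Assume (3). Then $\Delta(t)=O(\phi(t))$ by Lemma \ref{lem:converse}, so Lemma \ref{lem:lower} gives $\psi(\sqrt t)=O(Q(A\sqrt t))$. Since $\psi$ is a gauge, $\psi(R)=O(Q(R))$ as $R\to\infty$. As $Q\ge1$, this is (1).
\end{proof}

The last two proofs use a simple way of constructing gauges. If $\rho_k\ge1$, $f_k>0$ and $f_k\to\infty$, then
\begin{equation}\label{eq:gauge}
\psi_0(R)=\inf_k f_k\max\{1,R/\rho_k\}
\end{equation}
is a gauge with $K=2$. It tends to infinity, and $\psi_0(\rho_k)\le f_k$ for all $k$.

\begin{proof}[Proof of Corollary \ref{cor:exponent}]
The argument is the same for both discrepancies. For $b>0$, the definition of $Q$ shows that $\inf_RQ(R)R^{-b}>0$ if and only if $\inf_qq^{1/b}\|q\theta\|>0$. By Theorem \ref{thm:rate},
\[
D_m=O\big((\log N_m)^{-(1+b)/2}\big)\quad\text{if and only if}\quad\inf_qq^{1/b}\|q\theta\|>0.
\]
This condition holds for $b<1/\nu$ and fails for $b>1/\nu$. Together with Theorem \ref{thm:main}, which covers the upper bound when $\nu=\infty$, this proves (1). The choice $b=r-1$ gives the finiteness criterion in (2).

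Suppose that $R_m^rD_m\to0$. Apply \eqref{eq:gauge} with $\rho_m=R_m$ and $f_m=1/(R_m^rD_m)$ for large $m$. Condition (2) of Theorem \ref{thm:rate} then holds for the gauge $R^{r-1}\psi_0(R)$. Hence $Q(R)/R^{r-1}\to\infty$, which contradicts \eqref{eq:Dirichlet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
By \eqref{eq:gauge} there is a gauge $\psi$ that tends to infinity and satisfies $\psi(\sqrt{\log N})\le f(N)$ for $N\ge3$. Choose the partial quotients of an irrational $\theta>0$ inductively, so that the denominators $q_k$ of its convergents satisfy $\psi(q_{k+1})\ge kq_k$. Choose $\alpha$ with $\log\alpha/\log(1-\alpha)=\theta$. Since $\|q_k\theta\|<1/q_{k+1}$, we have
\[
Q(q_{k+1})\le q_k\le\psi(q_{k+1})/k.
\]
Thus condition (1) of Theorem \ref{thm:rate} fails. For every marking the sequence $R_m\psi(R_m)D_m$ is therefore unbounded, and so is $f(N_m)\sqrt{\log N_m}\,D_m$.
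\end{proof}

\end{document}
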